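\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\h}{\mathrm{h}}

\title[Groups without finite-state representations]
{An obstruction to finite-state representations of groups on rooted trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finitely generated group of finite-state automorphisms of the $m$-ary
tree $\T_m$ has an efficiently computable action and a context-sensitive
word problem, and its non-trivial elements are detected at most
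exponentially deep in the tree. We prove that these conditions do not
characterize the subgroups of automaton groups, even when they are greatly
strengthened. For every prime $p$ we construct a $2$-generator solvable
residually-$p$ group of automorphisms of $\T_p$ whose action and word
problem are computable in logarithmic space and whose depth is polynomial,
but which has no faithful finite-state representation on any $\T_m$,
transitive or not. We also construct a $2$-generator group of automorphisms
of $\T_5$ which has no faithful representation with boundedly many states
on each level. Both results follow from a lower bound on the number of
states in all faithful representations of certain finite wreath products.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the question of which abstract groups can be
represented by finite automata. Call a group \textit{finite-state} if, for
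some $m$, it embeds in the group of finite-state elements of $\A_m$, the
automorphism group of the $m$-ary tree $\T_m$. For a finitely generated
group this means that it embeds in an automaton group, that is, in a
finitely generated self-similar group of finite-state automorphisms; see
\cite{GNS}.

Brunner and Sidki proved in \cite{BS1} that $GL_n(\Z)$ is finite-state, and
in \cite{BS2} they represented wreath products such as $\Z\wr\Z$. Dantas,
Santos and Sidki developed in \cite{DSS1,DSS2} the theory of self-similar
groups with several orbits on the first level. They found new
representations, and also algebraic restrictions: for instance, a torsion
abelian self-similar group has finite exponent \cite{DSS2}. Restrictions of
this kind use the fact that the group contains the states of its elements,
and they do not pass to subgroups of self-similar groups.

For a finitely generated finite-state group $G$, the restrictions we know
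of in the literature all come from the following three facts.
\begin{enumerate}
\item[(a)] $G$ acts faithfully on a regular tree, and the image of a vertex
under a word in the generators can be computed in polynomial time.
\item[(b)] The word problem of $G$ lies in nondeterministic linear space
\cite{DRW}. (It can be PSPACE-complete \cite{WW}.)
\item[(c)] There is a constant $C$ such that every non-trivial element of
length $L$ moves a vertex of level at most $C^L$.
\end{enumerate}
Problem 15.19 of the Kourovka Notebook \cite{Kou} starts from the bound on
the word problem and asks about concrete residually-$p$ groups with
solvable word problem which are not finite-state. Residually finite groups
violating (b) or (c) are now available \cite{KMS,BRS}. They leave open
whether there is any further obstruction, or whether, as in Higman's
embedding theorem, the evident computational conditions are sufficient.

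We show that they are not sufficient. Let $\mathcal{S}_p$ be the Sylow
pro-$p$ subgroup of $\A_p$ formed by the automorphisms all of whose
activities are powers of a fixed $p$-cycle.

\begin{thmA}
For every prime $p$ there is an explicit $2$-generator solvable subgroup
$G$ of $\mathcal{S}_p$ such that
\begin{enumerate}
\item[(i)] the image of a vertex under a word in the generators can be
computed in logarithmic space;
\item[(ii)] the word problem of $G$ can be solved in logarithmic space;
\item[(iii)] every non-trivial element of length $L$ moves a vertex of
level $O(L^{90})$;
\item[(iv)] $G$ has no faithful finite-state representation on $\T_m$, for
any $m$.
\end{enumerate}
\end{thmA}

Thus $G$ embeds in no automaton group, although its word problem satisfies
the same bound as those of linear groups \cite{LZ}. The case $p=2$ gives
such a group on the binary tree.

The obstruction persists when the automaton is allowed to change from level
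to level in an arbitrary, possibly non-computable, way. Say that a
representation has \textit{bounded width} if each element has a bounded
number of states on each level. These are the representations by
time-varying automata over a fixed alphabet. Woryna proved in \cite{Wor}
that if the alphabet may grow with the level, then such automata generate
every finitely generated residually finite group. In contrast we have

\begin{thmB}
There is an explicit $2$-generator subgroup of $\A_5$ which has no faithful
representation of bounded width on $\T_m$, for any $m$.
\end{thmB}

Both theorems come from a result on finite groups. Let $I=\F_p^r$ and
$t=p^r$, and call a function $T:I\to I$ a \textit{table}. In Subsection
\ref{tables} we define two families of wreath products $H\wr V$, in which
$V$ is an elementary abelian $p$-group containing a copy of the set of
tables, and $H$ is either a Heisenberg group or $Alt(5)$. We single out
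$O(rt^2)$ commuting elements $z_f$ of the base group. They record the
direct readings $T(a)$ and the indirect readings $T(a+T(b))$ of a table.

\begin{thmC}
Fix $p$ and $m$, and let $r$ be sufficiently large. In every faithful
representation of $H\wr V$ on $\T_m$, one of the elements $z_f$ has more
than $2^{t^{1/13}}$ states. If $H=Alt(5)$, one of them has that many states
on a single level.
\end{thmC}

The idea is that an automaton which reads a table once must see the pointer
$T(b)$ before it sees the table, and this cannot happen for every $b$. The
difficulty is that an arbitrary representation need not spell out the table
at all. It may encode it in any manner, with any amount of redundancy and
any number of orbits. We attach tables to vertices intrinsically, on the
first level where a certain normal subgroup is active, and then apply an
entropy inequality which does not depend on the encoding.

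Several ingredients have well-known sources. Indirect addressing is a
standard hard example for ordered read-once branching programs \cite{Weg}.
Lower bounds for generating objects from an unspecified encoding are
studied, in other models, in \cite{Vio,CGZ}. The proof of Lemma \ref{ent}
adapts the random sampling argument of Katz and Trevisan \cite{KT}, and the
embeddings of Section \ref{groups} use the technique of B.~H.~Neumann and
H.~Neumann \cite{NN}. Obstructions to embeddings between groups of cellular
automata, obtained by different methods, are given by Salo in \cite{Sal}.

Section \ref{ineq} contains the entropy inequality, and Section
\ref{finite} the proof of Theorem C. In the last section we construct the
groups of Theorems A and B.

\section{Preliminaries}

\subsection{Automorphisms and their states}
The vertices of $\T_m$ are the finite words over an alphabet $Y$ with $m$
letters, and automorphisms act on the right. The \textit{state} $\alpha_u$
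of $\alpha\in\A_m$ at a vertex $u$ is defined by
$(uv)^\alpha=u^\alpha v^{\alpha_u}$. The \textit{activity}
$\sigma(\alpha)\in Sym(m)$ is the permutation induced on the first level,
and $\alpha$ is \textit{active} if $\sigma(\alpha)\neq e$. Put
$$Q(\alpha)=\{\alpha_u\mid u\in\T_m\},\qquad
\omega(\alpha)=\sup_{j\geq0}\,|\{\alpha_u\mid u\in Y^j\}|.$$
So $\alpha$ is finite-state if $Q(\alpha)$ is finite, and has bounded width
if $\omega(\alpha)$ is finite. Clearly $\omega(\alpha)\leq|Q(\alpha)|$.

\begin{lemma}\label{states}
\begin{enumerate}
\item[(i)] The functions $|Q(\cdot)|$ and $\omega$ are submultiplicative
and invariant under inversion.
\item[(ii)] If $\alpha\neq e$, then $\alpha_u$ is active for some $u$ with
$|u|<|Q(\alpha)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(\alpha\beta)_u=\alpha_u\beta_{u^\alpha}$ and
$(\alpha^{-1})_{u^\alpha}=(\alpha_u)^{-1}$, which gives (i). If $u$ is a
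shortest vertex with $\alpha_u$ active, then the states of $\alpha$ at the
prefixes of $u$ are distinct, which gives (ii).
\end{proof}

\subsection{Entropy}
Logarithms are to base $2$, and $\h(X)$ is the Shannon entropy of a random
variable $X$ with finitely many values. We use the chain rule,
subadditivity, and the fact that conditioning does not increase entropy. If
$X$ takes at most $N$ values, then $\h(X)\leq\log N$. If every value has
probability at most $\epsilon$, then $\h(X)\geq\log(1/\epsilon)$.

\subsection{Tables and wreath products}\label{tables}
Let $p$ be a prime, $I=\F_p^r$ and $t=p^r$. The tables $T:I\to I$ form an
$\F_p$-space $\M$ with $t^t$ elements. The \textit{probes} are the
following functions from $\M$ to $\F_p$:
$$1,\qquad [T(b)=c],\qquad T(a)_l,\qquad T(a+T(b))_l .$$
Here $a,b,c\in I$, the subscript $l\in\{1,\dots,r\}$ denotes a coordinate,
and a statement in brackets has value $1$ if it is true and $0$ otherwise.

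We consider two cases. In each, $H$ is a permutation group on a set
$\Lambda$, generated by two elements $g_1,g_2$ of order $p$. Further,
$z\in H$ has order $p$, its normal closure is $Z$, and $\iota$ is an
injection of $\M$ into an $\F_p$-space $V$.

\smallskip
\noindent\textbf{The nilpotent case.} Here $p$ is arbitrary,
$\Lambda=\F_p^2$, and $g_1,g_2,z$ send $(h_1,h_2)$ to
$$(h_1+1,h_2),\qquad (h_1,h_2+h_1),\qquad (h_1,h_2+1)$$
respectively. So $H$ is the Heisenberg group of order $p^3$, and
$Z=\langle z\rangle$ is both its center and its derived group. We set
$$V=\M\oplus(\M\otimes\M),\qquad \iota(T)=(T,T\otimes T).$$

\noindent\textbf{The simple case.} Here $p=5$, $|\Lambda|=5$,
$g_1=z=(1\,2\,3\,4\,5)$ and $g_2=(1\,2\,3\,5\,4)$. So $H=Z=Alt(5)$. We set
$V=\M$ and $\iota(T)=T$.

\smallskip
In both cases let $E=\iota(\M)$. The group $V$ acts on the direct power
$H^V$ by translating coordinates, and $H\wr V=H^V\rtimes V$. For $x\in V$,
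let $Z_x$ be the copy of $Z$ in the coordinate $x$. For a probe $f$, let
$z_f\in Z^V$ have the entry $z^{f(T)}$ at $\iota(T)$ for each table $T$,
and the entry $e$ outside $E$. In particular, $z_1$ corresponds to the
constant probe.

\begin{lemma}\label{sidon}
In the nilpotent case, $|E\cap(E+d)|\leq p$ for all non-zero $d\in V$.
\end{lemma}

\begin{proof}
Let $d=(T_0,d')$. If $\iota(T)+d\in E$, then
$T\otimes T_0+T_0\otimes T+T_0\otimes T_0=d'$. Since $d\neq0$, this forces
$T_0\neq0$. The difference $T'$ of two solutions satisfies
$T'\otimes T_0+T_0\otimes T'=0$, so $T'\in\F_pT_0$.
\end{proof}

\section{An entropy inequality for tables}\label{ineq}

Write $K$ random tables as the rows of an array. We show that if the
columns and a family of parallel diagonals have small entropy, then so does
some row.

\begin{lemma}\label{ent}
Let $T_1,\dots,T_K$ be jointly distributed random tables, and let
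$c_1,\dots,c_K\in I$ be distinct. Suppose that for every $a\in I$ the
tuples
$$C_a=(T_j(a))_{1\leq j\leq K},\qquad
D_a=(T_j(a+c_j))_{1\leq j\leq K}$$
each have entropy at most $B$. Then $\h(T_j)\leq 2tB/\sqrt K$ for some $j$.
\end{lemma}

\begin{proof}
Choose independent uniform numbers $\theta_a\in[0,1]$, for $a\in I$. All
entropies below are computed with these numbers fixed, and $\mathbb{E}$
denotes the average over them. Write $X_{a,j}=T_j(a+c_j)$, and for
$0\leq\theta\leq1$ put
$$\eta_{a,j}(\theta)=\mathbb{E}\;
\h\bigl(X_{a,j}\,\big|\,X_{a,i}:\ i\neq j,\ \theta_{a+c_i}<\theta\bigr).$$
This is a non-increasing function of $\theta$.

Fix $a$. Since the $c_j$ are distinct, the numbers $\theta_{a+c_j}$ are
independent. Apply the chain rule to $D_a$, listing its entries in
increasing order of these numbers, and take the average. For
$\delta=K^{-1/2}$ we obtain
\begin{equation}\label{chain}
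B\geq\h(D_a)=\sum_j\int_0^1\eta_{a,j}(\theta)\,d\theta
\geq\delta\sum_j\eta_{a,j}(\delta).
\end{equation}

Let $C$ be the tuple of all the columns $C_a$ with $\theta_a<\delta$. Then
$\mathbb{E}\,\h(C)\leq\delta tB$. Also, $C$ determines $X_{a,i}$ whenever
$\theta_{a+c_i}<\delta$. The entries of $T_j$ are the $X_{a,j}$ with
$a\in I$, and therefore
$$\h(T_j)\leq\mathbb{E}\Bigl(\h(C)+\sum_a\h(X_{a,j}\mid C)\Bigr)
\leq\delta tB+\sum_a\eta_{a,j}(\delta).$$
By \eqref{chain}, the average of the right side over $j$ is at most
$\delta tB+tB/(\delta K)=2tB/\sqrt K$.
\end{proof}

\section{The states of finite wreath products}\label{finite}

For the applications we need Theorem C with a slightly weaker hypothesis.

\begin{theorem}\label{main}
Fix $p$ and $m$, and let $r$ be sufficiently large. Suppose that $H^V$ is
embedded in $\A_m$, and that the action on $H^V$ of each element of $V$ is
induced by conjugation by an element of $\A_m$. Then there is a probe $f$
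such that
\begin{enumerate}
\item[(i)] $\omega(z_f)>2^{t^{1/13}}$, in the simple case;
\item[(ii)] $|Q(z_f)|>2^{t^{1/13}}$, in the nilpotent case.
\end{enumerate}
\end{theorem}

Throughout this section put
$$D=t^{1/13},\qquad K=\lfloor t^{1/6}\rfloor,\qquad \lambda=t^{-t/2}.$$
Asymptotic notation refers to $r\to\infty$, with bounds depending only on
$p$ and $m$. We note that
$$\log t=O(D),\qquad KD=o(t),\qquad rD=o(\sqrt K).$$
We suppose that the conclusion of the theorem fails and derive a
contradiction. In both cases we then have $\omega(z_f)\leq2^D$ for all
probes $f$.

\begin{lemma}\label{rect}
Let $U'$ be a non-empty set of vertices on one level. Let $b\in I$, let
$c_1,\dots,c_K\in I$ be distinct, and let $T_1,\dots,T_K$ be maps from $U'$
to $\M$. Suppose that for each $j$
\begin{enumerate}
\item[(a)] every table $T_j(u)$ has the entry $c_j$ at $b$;
\item[(b)] for every probe $f$, the value $f(T_j(u))$ is a function of the
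state $(z_f)_u$.
\end{enumerate}
Then some $T_j$ is constant on a proportion at least $2^{-t}$ of $U'$.
\end{lemma}

\begin{proof}
Choose $u$ uniformly in $U'$, so that the $T_j$ become random tables. By
(b), the column $C_a$ is determined by the states at $u$ of the $r$
elements $z_f$ with $f=T(a)_l$. By (a) and (b), the diagonal $D_a$ is
determined by the states at $u$ of the $r$ elements $z_f$ with
$f=T(a+T(b))_l$. So Lemma \ref{ent} applies with $B=rD$. For some $j$ it
gives $\h(T_j)\leq2trD/\sqrt K\leq t$.
\end{proof}

In each of the two cases we shall construct such data in which every fibre
of every $T_j$ has proportion at most $\lambda2^{o(t)}$ in $U'$. As
$\lambda2^{o(t)}<2^{-t}$ for large $r$, this will be the required
contradiction.

\subsection{The first active level}
Let $k$ be the least level on which some element of $Z^V$ has an active
state. Then $Z^V$ fixes every $w\in Y^k$, so that
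$$\pi_w:Z^V\to Sym(m),\qquad \pi_w(g)=\sigma(g_w),$$
is a homomorphism. If $w=uv$, then $\pi_w(g)$ is determined by $g_u$ and
$v$. Define
$$S(w)=\{x\in V\mid \pi_w(Z_x)\neq\{e\}\}.$$
By the choice of $k$, some $S(w)$ is non-empty.

Let $\Gamma$ be the group of those elements of $\A_m$ which normalize $H^V$
and induce a translation on it. If $\alpha\in\Gamma$ conjugates each $Z_x$
to $Z_{x+d}$, then $\pi_{w^\alpha}(g^\alpha)$ is conjugate to $\pi_w(g)$
for all $g\in Z^V$, and so
\begin{equation}\label{equiv}
S(w^\alpha)=S(w)+d.
\end{equation}
By hypothesis, every $d\in V$ occurs in this way.

\subsection{The simple case}
A normal subgroup of $H^V$ is a product of some of the factors. Hence the
kernel of $\pi_w$ is $H^{V\setminus S(w)}$. This has three consequences.
First, $|S(w)|\leq\log m!$. Second, $\pi_w(z_f)\neq e$ if and only if $f$
is non-zero somewhere on $S(w)$. Third, for each $T\in S(w)$ there is a map
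$\xi:Sym(m)\to\F_p$, which we call a \textit{decoder}, such that
$$\xi(\pi_w(z_f))=f(T)\quad\text{for all probes }f.$$

For a vertex $u$ with $|u|\leq k$, let $X(u)$ be the union of the sets
$S(w)$ over all $w\in Y^k$ with prefix $u$. By \eqref{equiv}, at the root
this union is $\M$. Choose a longest vertex $u_0$ with
$|X(u_0)|\geq t^{t/2}$. Then $|u_0|<k$, and $X(u_0)$ is the union of the
$m$ sets attached to the children of $u_0$. So
$$t^{t/2}\leq|X(u_0)|\leq mt^{t/2}.$$
By the first inequality there is $b\in I$ such that the tables in $X(u_0)$
have at least $t^{1/2}\geq K$ different entries at $b$.

Let $U$ be the $\Gamma$-orbit of $u_0$. For $u\in U$ the set $X(u)$ is a
translate of $X(u_0)$, so its tables also have at least $K$ different
entries at $b$. By \eqref{equiv}, the number of $u\in U$ with $T\in X(u)$
does not depend on $T$. Therefore
\begin{equation}\label{rareS}
|\{u\in U\mid T\in X(u)\}|=|U|\,|X(u_0)|\,t^{-t}\leq m\lambda|U|
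\qquad(T\in\M).
\end{equation}

For each $u\in U$ choose $K$ distinct entries $c_1,\dots,c_K$ occurring at
$b$ in $X(u)$. Record them, together with the states at $u$ of the $K$
elements $z_{[T(b)=c_j]}$. The record is constant on a subset $U_1$ with
$|U_1|\geq(t2^D)^{-K}|U|$. Fix $u_1\in U_1$, and choose words $v_j$ of
length $k-|u_1|$ such that $S(u_1v_j)$ contains a table with the entry
$c_j$ at $b$. By the second consequence above, for every $u\in U_1$ the set
$S(uv_j)$ also contains such a table. Choose one and call it $T_j(u)$.

Now choose a decoder for each $T_j(u)\in S(uv_j)$. There are at most
$p^{m!}$ decoders, so the $K$-tuple of decoders is constant on a subset
$U'$ of $U_1$ with
$$|U'|\geq(t\,2^Dp^{m!})^{-K}|U|=2^{-o(t)}|U|.$$
Conditions (a) and (b) of Lemma \ref{rect} hold on $U'$. Since
$T_j(u)\in X(u)$, it follows from \eqref{rareS} that each fibre of $T_j$
has proportion at most $\lambda2^{o(t)}$ in $U'$. This contradiction proves
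Theorem \ref{main} (i).

\subsection{The nilpotent case}
Here $Z^V$ is abelian, and $\pi_w$ may mix many coordinates. We use the
commutators in $H^V$ to limit their number, and Lemma \ref{sidon} to isolate
one of them. We are now assuming $|Q(z_f)|\leq2^D$ for all probes. Applied
to $z_1$, Lemma \ref{states} (ii) gives $k<2^D$.

\smallskip
\noindent\textbf{Step 1.} The sets $S(w)$ are small.

Fix $w\in Y^k$, and let $A$ be the subgroup of $H^V$ fixing $w$ and all its
children. Its index is at most $m^km!$, and
$[A,A]\leqslant A\cap Z^V=\ker\pi_w$.

Let $\chi:Z^V\to\F_p$ be a homomorphism which factors through $\pi_w$, and
put $S_\chi=\{x\mid\chi(Z_x)\neq0\}$. The alternating form
$(g,g')\mapsto\chi([g,g'])$ on the $\F_p$-space $H^V/Z^V$ has rank
$2|S_\chi|$. The image of $A$ is totally isotropic, so its codimension is
at least $|S_\chi|$. Thus $|S_\chi|\leq\log(m^km!)$. The image of $\pi_w$
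is an elementary abelian $p$-group of order at most $m!$. Hence there are
at most $m!$ such $\chi$, and $S(w)$ is the union of the sets $S_\chi$. We
conclude that
$$|S(w)|\leq s:=m!\log(m^km!)=2^{O(D)}.$$

\smallskip
\noindent\textbf{Step 2.} Vertices which carry a single table.

Let $\kappa(w)=|S(w)\cap E|$. Call $w\in Y^k$ \textit{good} if
$\kappa(w)=1$, and in that case write $S(w)\cap E=\{\iota(T_w)\}$. For good
$w$, the permutation $\pi_w(z_1)$ has order $p$, and
\begin{equation}\label{decode}
\pi_w(z_f)=\pi_w(z_1)^{f(T_w)}\quad\text{for all probes }f.
\end{equation}

By \eqref{equiv}, every $x\in V$ lies in the same number $\mu>0$ of the
sets $S(w)$. So $\sum_w\kappa(w)=\mu t^t$ and $\sum_w|S(w)|=\mu|V|$. Again
by \eqref{equiv}, the sum $\sum_w\kappa(w)(\kappa(w)-1)$ does not change
when $E$ is replaced by a translate. By Lemma \ref{sidon}, two distinct
points lie in $E+d$ for at most $p$ values of $d$. Averaging over $d$, we
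get
$$\sum_w\kappa(w)(\kappa(w)-1)\leq\frac{p}{|V|}\sum_w|S(w)|^2\leq ps\mu.$$
The number of good vertices is therefore at least
$$\sum_w\kappa(w)(2-\kappa(w))\geq\mu(t^t-ps)\geq\tfrac78\mu t^t.$$

Let $\R=\{w\in Y^k\mid\pi_w(z_1)\neq e\}$. This set contains the good
vertices, and $\kappa\geq1$ on it, so $|\R|\leq\mu t^t$. Hence at least
$\frac78|\R|$ vertices are good. Moreover, each table equals $T_w$ for at
most $\mu$ good vertices $w$, and
\begin{equation}\label{mu}
\mu\leq2t^{-t}|\R|=2\lambda^2|\R|.
\end{equation}

\smallskip
\noindent\textbf{Step 3.} A level on which the table is half determined.

For $|u|\leq k$, let $N(u)$ be the number of elements of $\R$ with prefix
$u$. If $N(u)>0$, let $P(T\mid u)$ be the proportion of these which are
good and carry the table $T$. As $u$ runs through the prefixes of a good
vertex $w$, the number $P(T_w\mid u)$ starts at no more than
$2\lambda^2<\lambda$ and ends at $1$. In particular $k\geq1$.

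Call an edge from $u$ to a child $u'$, with $|u'|\leq k$, \textit{thin} if
$N(u')<N(u)/(8km)$. On each of the $k$ levels, at most $|\R|/(8k)$ elements
of $\R$ pass through a thin edge. So at least $\frac34|\R|$ good vertices
pass through no thin edge. For such a vertex $w$, the number $P(T_w\mid u)$
grows by a factor of at most $8km$ along each edge. Hence $w$ has a
non-empty prefix $u$ with
\begin{equation}\label{half}
\lambda\leq P(T_w\mid u)\leq8km\lambda.
\end{equation}

There are at most $k2^D\leq2^{2D}$ possibilities for the pair
$(|u|,(z_1)_u)$. Choose a most frequent one, $(n,\rho)$, and put
$$U=\{u\in Y^n\mid(z_1)_u=\rho\},\qquad
W=\{v\in Y^{k-n}\mid\rho_v\text{ is active}\}.$$
For $u\in U$, the elements of $\R$ with prefix $u$ are exactly the $uv$
with $v\in W$. Thus $N(u)=|W|$ and $|U||W|\leq|\R|$. Call
$(u,v)\in U\times W$ \textit{special} if $w=uv$ is good and satisfies
\eqref{half}. With $\epsilon=2^{-2D-1}$, there are at least $\epsilon|\R|$
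special pairs. Consequently $|U||W|\geq\epsilon|\R|$, and the special pairs
have proportion at least $\epsilon$ in $U\times W$.

For a fixed table $T$, each $u\in U$ with $P(T\mid u)\geq\lambda$ is a
prefix of at least $\lambda|W|$ good vertices carrying $T$. So \eqref{mu}
gives
\begin{equation}\label{rareN}
|\{u\in U\mid P(T\mid u)\geq\lambda\}|\leq\frac{\mu}{\lambda|W|}
\leq\frac{2\lambda}{\epsilon}|U|.
\end{equation}

\smallskip
\noindent\textbf{Step 4.} Suffixes with distinct pointers.

Call $u\in U$ \textit{rich} if $(u,v)$ is special for at least
$\epsilon|W|/2$ words $v$. At least $\epsilon|U|/2$ vertices are rich. Fix
a rich $u$, and choose $v$ uniformly among the words with $(u,v)$ special.
By \eqref{half}, each value of the random table $T_{uv}$ has probability at
most $16km\lambda/\epsilon\leq t^{-t/3}$. So
$\h(T_{uv})\geq\frac13t\log t$, and there is $b\in I$, depending on $u$,
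with $\h(T_{uv}(b))\geq\frac13\log t$.

If $T_{uv}(b)$ lies with probability $\beta$ in a given set of at most $K$
elements, then
$$\tfrac13\log t\leq1+\tfrac{\beta}{6}\log t+(1-\beta)\log t,$$
and so $\beta\leq\frac9{10}$. Now choose $v_1,\dots,v_K$ independently and
uniformly in $W$. With probability at least $(\epsilon/20)^K$, all the
pairs $(u,v_j)$ are special and the entries $T_{uv_j}(b)$ are distinct.

By averaging, we can fix $v_1,\dots,v_K$ for which this holds for at least
$(\epsilon/20)^{K+1}|U|$ rich vertices $u$. Among these vertices, $b$ and
the entries $c_j=T_{uv_j}(b)$ are constant on a subset $U'$ with
$$|U'|\geq\Bigl(\frac{\epsilon}{20t}\Bigr)^{K+1}|U|=2^{-o(t)}|U|.$$

Put $T_j(u)=T_{uv_j}$ for $u\in U'$. Condition (a) of Lemma \ref{rect}
holds by construction. The permutation
$\pi_{uv_j}(z_1)=\sigma(\rho_{v_j})$ has order $p$ and does not depend on
$u$, so \eqref{decode} gives condition (b). By \eqref{half} and
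\eqref{rareN}, each fibre of $T_j$ has proportion at most
$\lambda2^{o(t)}$ in $U'$. This contradiction completes the proof of
Theorem \ref{main}, and with it that of Theorem C. \qed

\section{Groups without finite-state representations}\label{groups}

We now place infinitely many of the groups $H^V$ inside one finitely
generated group, in such a way that the elements $z_f$ are short. The
construction is the same in the two cases.

\subsection{The construction}
For each $i\geq1$ put
$$n=p^i,\qquad r=30i,\qquad t=n^{30},\qquad \Pi_i=(\Z/n^2\Z)^{100}.$$
Let $V_i$ be the space $V$ for this value of $r$, with its standard basis,
and let
$$\Omega_i=\Pi_i\times\F_p\times V_i\times\Lambda.$$
We write the points of $\Omega_i$ as $(q,y,x,h)$.

The \textit{instructions} are the following permutations of
$\F_p\times V_i\times\Lambda$, all of order $p$:
\begin{enumerate}
\item[(1)] $(y,x,h)\mapsto(y,x+d,h)$, where $d$ is a basis vector of $V_i$;
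\item[(2)] $(y,x,h)\mapsto(y,x,h^{g(x)^y})$, where $g\in H^{V_i}$ is either
some $z_f$, or has the entry $g_1$ or $g_2$ at $0$ and $e$ elsewhere.
\end{enumerate}
The power $g(x)^y$ is defined because $g(x)^p=e$. There are at most
$t^3=n^{90}$ instructions. Number them from $0$, ordering them by type and
then lexicographically by their parameters. Store the instruction whose
number has base $n$ digits $\beta_1,\dots,\beta_{99}$ at the point
$n(1,\beta_1,\dots,\beta_{99})$ of $\Pi_i$. We call these points
\textit{occupied}.

Let $G_0$ be the permutation group on the disjoint union of the $\Omega_i$
generated by the following $102$ elements:
\begin{itemize}
\item $\tau_1,\dots,\tau_{100}$, where $\tau_l$ adds $1$ to the $l$-th
coordinate of $q$;
\item $\nu$, which adds $1$ to $y$ if $q=0$;
\item $\phi$, which applies to $(y,x,h)$ the instruction stored at $q$, if
$q$ is occupied.
\end{itemize}
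On $\Omega_i$ it acts as a subgroup of
$(H\wr(\F_p\times V_i))\wr\Pi_i$. So in the nilpotent case $G_0$ is
solvable of derived length at most $4$.

To obtain an action on $\T_p$, take the alphabet $\F_p$. Encode
$(q,y,x,h)\in\Omega_i$ by the word $0^t1$ followed by the digits of $q$,
$y$, $x$ and $h$, in this order. Each coordinate of $q$ is written in base
$p$ with the least significant digit first, and in the simple case $h$ is a
single letter. Every generator permutes each digit in a way which depends
only on the earlier digits. It therefore extends to an automorphism of
$\T_p$ which changes no other letters, and we obtain an embedding of $G_0$
in $\A_p$. In the nilpotent case all these permutations of digits are
translations of $\F_p$, so $G_0\leqslant\mathcal{S}_p$.

For $\gamma\in\Z^{100}$ let $\tau^\gamma=\prod_l\tau_l^{\gamma_l}$, and put
$$\phi_\gamma=\tau^\gamma\phi\,\tau^{-\gamma},\qquad
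\nu_\gamma=\tau^\gamma\nu\,\tau^{-\gamma}.$$
Thus $\phi_\gamma$ fixes $q$ and applies the instruction stored at
$q+\gamma$. For $g\in H^{V_i}$, let $\hat g$ be the permutation which sends
$(0,y,x,h)\in\Omega_i$ to $(0,y,x,h^{g(x)})$ and fixes all other points.
The map $g\mapsto\hat g$ is an injective homomorphism.

\begin{proposition}\label{embed}
For every $i$, the group $G_0$ contains this copy of $H^{V_i}$, and every
translation of $H^{V_i}$ is induced by conjugation in $G_0$. The elements
$\hat z_f$ have length $O(n^2)$.
\end{proposition}

\begin{proof}
Let $\gamma\in\Z^{100}$ represent an occupied point of $\Pi_i$, with
coordinates in $[0,n^2)$. The first coordinate of any vector representing
an occupied point of $\Pi_{i'}$ has $p$-adic valuation exactly $i'$. So
$\gamma$ represents no occupied point for $i'\neq i$.

If the instruction stored at $\gamma$ is of type (2), given by $g$, then
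\begin{equation}\label{comm}
\nu\,\phi_\gamma\,\nu^{-1}\phi_\gamma^{-1}=\hat g .
\end{equation}
Indeed, $\nu$ and $\phi_\gamma$ both fix $q$. The first is trivial where
$q\neq0$, and the second is trivial where $q=0$ in $\Omega_{i'}$, for
$i'\neq i$. Where $q=0$ in $\Omega_i$, the commutator applies
$g(x)^{y+1}g(x)^{-y}=g(x)$ to $h$. This proves \eqref{comm}, and with it
the bound on the length of $\hat z_f$.

If the instruction stored at $\gamma$ is of type (1), given by $d$, then
conjugation by $\phi_\gamma$ induces the translation by $d$ on the copy of
$H^{V_i}$. These vectors $d$ generate $V_i$. By \eqref{comm}, $G_0$
contains the factor $H$ in the coordinate $0$, and hence it contains all
the factors.
\end{proof}

\subsection{The word problem}
In this subsection we are in the nilpotent case.

\begin{lemma}\label{degree}
Let $F$ be an $\F_p$-linear combination of probes which is not identically
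zero. There is $J\subseteq I$ with $|J|\leq2$ such that every choice of the
entries outside $J$ extends to a table $T$ with $F(T)\neq0$.
\end{lemma}

\begin{proof}
We have $T(a+T(b))_l=\sum_c[T(b)=c]\,T(a+c)_l$. So $F$ is a sum of
functions which each depend on at most two entries. It is therefore a
linear combination of the linearly independent monomials
$$1,\qquad[T(a)=c],\qquad[T(a)=c]\,[T(a')=c'],$$
where $a\neq a'$ and $c,c'\neq0$. Take a monomial of highest degree
occurring in $F$, and let $J$ be the set of its positions. Fixing the
entries outside $J$ does not change the coefficient of this monomial, so
the resulting function is not zero.
\end{proof}

\begin{proposition}\label{easy}
The group $G_0$ has properties (i), (ii) and (iii) of Theorem A.
\end{proposition}

\begin{proof}
Let $\mathbf w$ be a word of length $L\geq1$ in the generators and their
inverses. Its first $l$ letters send $(q,y,x,h)\in\Omega_i$ to a point
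$(q_l,y_l,x+d_l,h_l)$, where $q_l$, $y_l$ and $d_l$ do not depend on $x$ or
$h$.

\smallskip
(i) The values of $q_l$, $y_l$ and $h_l$ can be stored in $O(\log t)$ bits,
as can the index of a coordinate of $V_i$ and an entry of a table. Any
coordinate of $d_l$ can be recomputed when needed by reading $\mathbf w$
again. Given access to the coordinates of a vector, we can test whether it
is zero, test whether it lies in $E$, and evaluate a probe on it, all in
space $O(\log t)$. So, given access to the coordinates of $x$, we can
compute each digit of the image of $(q,y,x,h)$ in space
$O(\log t+\log L)$. A vertex which can be moved begins with one of the
words $0^t1$, so its length exceeds $t$. If it ends before a point of
$\Omega_i$ is complete, we extend it by zeros and truncate the result. This
proves (i).

\smallskip
(iii) Suppose that $n>L$. If $\mathbf w$ is trivial on $\Omega_i$, then its
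exponent sum in each $\tau_l$ is zero. In that case $\mathbf w$ is a
product of elements $\phi_\gamma^{\pm1}$ and $\nu_\gamma^{\pm1}$, where any
two of the vectors $\gamma$ differ by at most $L$ in each coordinate. The
origin is not occupied, and both it and the occupied points lie in
$n\Pi_i$. For a given $q$, at most one of the vectors $\gamma$ satisfies
$q+\gamma\in n\Pi_i$. So over $q$ the word acts as a power of a single
instruction, or as a power of $y\mapsto y+1$.

It follows that $\mathbf w$ is trivial on $\Omega_i$ if and only if its
exponent sums in the $\tau_l$ are zero and its exponent sums in all the
$\phi_\gamma$ and $\nu_\gamma$ are divisible by $p$. This condition does
not involve $i$. Hence, if $\mathbf w\neq e$ in $G_0$, then $\mathbf w$
moves a point of some $\Omega_i$ with $n\leq pL$. Such a point is a vertex
of level $O(t^3)=O(L^{90})$.

\smallskip
(ii) We may now run through all $i$ with $n\leq pL$, so that
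$\log t=O(\log(2L))$, and through all $q$ and $y$. We first check that
$(q_L,y_L,d_L)=(q,y,0)$. If so, $\mathbf w$ acts on $h$ by an element
$\eta(x)\in H$. This is a product of factors $g(x+d_l)^{\pm y_l}$, one for
each instruction of type (2) which is applied. We must decide whether
$\eta(x)=e$ for all $x$.

Let $\ell$ be least with $t^\ell>pL+1$. Call a table \textit{sparse} if it
has at most $\ell+2$ non-zero entries. A sparse table can be stored in
$O(\log(2L))$ bits. So, by the proof of (i), we can check in logarithmic
space whether
\begin{equation}\label{test}
\eta(\iota(T)-d_l)=e\quad\text{for all sparse $T$ and all $0\leq l\leq L$}.
\end{equation}
We claim that \eqref{test} implies $\eta(x)=e$ for all $x$.

Every $g$ occurring in an instruction is supported on $E$, since
$0=\iota(0)$. Hence $\eta$ is trivial outside the sets $E-d_l$. This proves
the claim if $\ell+2\geq t$, for then all tables are sparse. So let
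$\ell+2<t$.

Fix $d\in\{d_0,\dots,d_L\}$. Let $F_d$ be the sum of the functions
$\pm y_lf$ over those factors $z_f(x+d_l)^{\pm y_l}$ for which $d_l=d$.
Call $T$ \textit{exceptional} if $T=0$, or if $\iota(T)-d+d_l\in E$ for
some $d_l\neq d$. By Lemma \ref{sidon}, at most $pL+1$ tables are
exceptional. For all other tables,
$$\eta(\iota(T)-d)=z^{F_d(T)}.$$
Suppose that $F_d$ is not identically zero. Take $J$ as in Lemma
\ref{degree}, choose $\ell$ positions outside $J$, fill them arbitrarily,
and put zeros in the remaining positions outside $J$. In this way we obtain
$t^\ell$ sparse tables with $F_d(T)\neq0$. One of them is not exceptional,
which contradicts \eqref{test}.

Hence every $F_d$ is zero. As $z$ is central in $H$, the factors coming
from the elements $z_f$ cancel at every $x$. The remaining factors are
trivial unless $x=-d_l$ for some $l$, and these points are covered by
\eqref{test} with $T=0$.
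\end{proof}

\subsection{Two generators}
We can now prove the first two theorems.

\begin{proof}[Proof of Theorems A and B]
Let $s_0,\dots,s_{101}$ be the generators of $G_0$, and let
$C=\Z/p^{103}\Z$. The wreath product $G_0\wr C$ acts faithfully on $\T_p$,
with $C$ acting by addition on the first $103$ digits. Let $G$ be its
subgroup generated by $1\in C$ and by the element of the base group which
has the entry $s_l$ at $2^l$, for $0\leq l\leq101$, and $e$ elsewhere.

In the nilpotent case $G$ is a solvable subgroup of $\mathcal{S}_p$. The
entries of a word in its two generators are words in the $s_l^{\pm1}$, of
no greater length, which can be produced by a finite transducer. So
Proposition \ref{easy} gives (i), (ii) and (iii) of Theorem A.

In both cases, let $\psi_l\in G$ be the translate of the second generator
which has the entry $s_l$ at $0$. The differences $2^l-2^{l'}$ with
$l\neq l'$ are distinct in $C$. So the supports of two different $\psi_l$
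meet only in $0$. Substitute $\psi_l$ for $s_l$ in the words used in the
proof of Proposition \ref{embed}. Conjugation within the base group
preserves supports, so the commutator \eqref{comm} becomes the element with
the entry $\hat g$ at $0$ and $e$ elsewhere. The lifts of the
$\phi_\gamma$ conjugate such elements just as the $\phi_\gamma$ do. Hence
Proposition \ref{embed} also holds for $G$.

Suppose, in the nilpotent case, that $G$ has a faithful finite-state
representation on $\T_m$. By Lemma \ref{states} (i), each element $z_f$ of
the copy of $H^{V_i}$ has $2^{O(n^2)}$ states. By Theorem \ref{main} (ii),
for large $i$ one of them has more than $2^{n^{30/13}}$ states. Since
$30/13>2$, this is a contradiction, and Theorem A is proved.

In the simple case, the same argument with $\omega$ in place of $|Q|$, and
with Theorem \ref{main} (i), proves Theorem B.
\end{proof}

These results do not characterize the finite-state groups. The argument
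depends on large finite wreath products, and it does not decide whether
every finitely generated linear group, for instance $SL_3(\Z[x])$, is
finite-state.

\end{document}
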